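\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bbc{\mathbb{C}}
\newcommand\bbd{\mathbb{D}}
\newcommand\bbp{\mathbb{P}}
\newcommand\bbq{\mathbb{Q}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\K{\mathrm{K}}
\newcommand\an{^{\mathrm{an}}}
\newcommand\na{^{\mathrm{NA}}}
\newcommand\Xdiv{X^{\mathrm{div}}}
\newcommand\hyb{\hat\cE^1_{\mathrm{hyb}}}
\newcommand\PSH{\mathrm{PSH}}
\newcommand\MA{\,\mathrm{MA}}

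\title{Embedding non-Archimedean finite-energy metrics into a degeneration, via orthogonality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(X,L)$ be a polarized meromorphic degeneration over the punctured disc. We give a short proof of Reboulet's theorem that the finite-energy metrics on the Berkovich analytification of $L$ over $\bbc((t))$ embed isometrically into the relatively maximal metrics on $L$. We also obtain the description of the image, the comparison of geodesics, and the slope formula for mixed Deligne pairings. The proof rests on one inequality, which combines concavity of the complex Monge--Amp\`ere energy with the non-Archimedean orthogonality property. This inequality yields both the isometry and the plurisubharmonicity of non-Archimedean limits.
\end{abstract}

\tableofcontents

\section*{Introduction.}

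\paragraph{Overview.}
Berman, Boucksom and Jonsson \cite{bbj} identified the non-Archimedean metrics of finite energy on a polarized complex manifold with a class of geodesic rays. Reboulet \cite{reb} extended this picture to an arbitrary polarized meromorphic degeneration $\pi:(X,L)\to\overline\bbd^*$, of relative dimension $d$. Rays are then replaced by the space $\hat\cE^1(L)$ of relatively maximal plurisubharmonic (psh) metrics with logarithmic growth, fibrewise finite energy and fixed boundary values. With $\ell(z)=-\log|z|$, this space carries the distance
$$\hat d_1(\phi,\phi')=\limsup_{z\to0}\frac{d_1(\phi_z,\phi'_z)}{\ell(z)},$$
where $d_1$ is the Darvas distance on the fibre.

The Lelong numbers of $\phi\in\hat\cE^1(L)$ along vertical divisors define a metric $\phi\na$ on the analytification $L\an$ of $L$ over $\K=\bbc((t))$. One calls $\phi$ \emph{hybrid maximal} if it is the largest metric with its boundary values and its non-Archimedean limit. These metrics form a subspace $\hyb(L)$. We write $\hat E(\phi)$ for the slope at $z=0$ of the Monge--Amp\`ere energy $E(\phi_z)$.

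\paragraph{The embedding theorem.}
We prove the main theorem of \cite{reb}, stated there as Theorem B, in the following form.

\bigskip\noindent\textbf{Main Theorem (\ref{thm_hybrid}, \ref{thm_isometry}, \ref{thm_geodesics}, \ref{thm_mixed}).}
\begin{enumerate}
\item The map $\phi\mapsto\phi\na$ is a bijection $\hyb(L)\to\cE^1(L\an)$, and its inverse is an isometric embedding into $(\hat\cE^1(L),\hat d_1)$. A metric $\phi\in\hat\cE^1(L)$ is hybrid maximal if and only if $\hat E(\phi)=E(\phi\na)$.
\item A psh segment in $\hyb(L)$ is a psh geodesic if and only if its image in $\cE^1(L\an)$ is one. More generally, a path $s\mapsto\phi_s$ in $\hyb(L)$ is mapped to a psh geodesic if and only if $d_1(\phi_{s,z},\gamma_{s,z})=o(\ell(z))$ for every $s$, where $s\mapsto\gamma_{s,z}$ is the psh geodesic from $\phi_{0,z}$ to $\phi_{1,z}$.
\item If $L_0,\dots,L_d$ are relatively ample and $\phi_i\in\hyb(L_i)$, then
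$$\langle\phi_0,\dots,\phi_d\rangle\na=\langle\phi_0\na,\dots,\phi_d\na\rangle.$$
\end{enumerate}

\noindent In (2), psh segments and geodesics in $\hyb(L)$ are understood fibre by fibre. The error term $o(\ell)$ cannot be removed. Example \ref{exa} shows that fibrewise geodesics need not vary plurisubharmonically with $z$, contrary to Theorem 1.3.1 and the last clause of Theorem A in the July 2021 version of \cite{reb}. (All our references are to that version, which we have not compared with the published one.) Theorem A of \cite{reb}, on completeness and geodesics of the ambient space $\hat\cE^1(L)$, is neither used nor reproved here, apart from the fact that $\hat d_1$ is a distance.

\paragraph{The idea of the proof.}
Let $g$ be a model metric on $L\an$, not necessarily psh, and let $G$ be a smooth metric on the corresponding model of $L$. Suppose that $u_z\le G_z$ is psh on the fibre $X_z$. Concavity gives
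$$E(u_z)\le E(W_z)+\int(G_z-W_z)\MA(W_z)$$
for every Fubini--Study metric $W$, and the slope of the right-hand side is an intersection number. Now let $W\na$ approach the psh envelope $P(g)$. By orthogonality the slope of the integral tends to zero, so that
$$\limsup_{z\to0}E(u_z)/\ell(z)\le E(P(g)).$$
Nothing is assumed about the dependence of $u_z$ on $z$. Applied to the largest psh metric below $G$, the inequality shows that non-Archimedean limits are psh, and it produces the hybrid maximal metrics. Applied to fibrewise rooftop envelopes, it gives the isometry.

\paragraph{Relation to earlier work.}
The proof in \cite{reb}, following \cite{bbj} for the first step, uses analytic multiplier ideals, Nadel vanishing and subadditivity to show that $\phi\na$ is psh; see also \cite{ps}. It then relies on continuous solutions of Dirichlet problems over annuli, subharmonicity of $z\mapsto d_1(\phi_z,\phi'_z)$, Bergman kernels in families, and uniform estimates for mixed energies. None of these steps occurs below. Our one additional input is the orthogonality property \cite{bfj15,bgjkm}, a general theorem on varieties over $\K$. Like \cite{reb}, we take the foundations of non-Archimedean pluripotential theory from \cite{bfj16,bfj15,be,reb22}. For rays attached to ample test configurations, Finski \cite{finski} gave another proof of the isometry, valid for every $d_p$, by quantization.

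Several ingredients are borrowed. Concavity and orthogonality are combined in \cite{bb,bfj15} to differentiate $E\circ P$ over a fixed field. The construction of maximal metrics as envelopes, followed by decreasing limits, comes from \cite{berman,bbj,reb}, and the linear barrier that we use is classical and appears in \cite{reb}. Rays attached to envelopes are described in \cite[Lemma 5.2]{bj}. In \cite{mw} they are used in the opposite direction, to prove continuity of non-Archimedean envelopes. The Cauchy--Schwarz iteration behind (3) is a standard device (see \cite{bbgz,bbj}), which we apply directly to slopes. The asymptotic form of (2) is modelled on the geodesics between rays of Darvas and Lu \cite{dl}.

\paragraph{Organization of the paper.}
Section \ref{sec1} sets up the complex side. Section \ref{sec2} proves the inequality above and constructs the non-Archimedean limit. Section \ref{sec3} proves the Main Theorem.

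\section{Finite-energy metrics over a degeneration.}\label{sec1}

\subsection{Reminders on finite-energy spaces.}

Let $(M,L_M)$ be a connected polarized projective manifold of dimension $d$ and degree $V$. Metrics are written additively. We set $\MA(u)=V^{-1}(dd^cu)^d$. The energy $E$ is a primitive of $\mathrm{MA}$, and $\cE^1(L_M)$ is the set of psh metrics with $E>-\infty$. We use the following facts from \cite{bbgz,dar15,dar19}.

\begin{itemize}
\item[(C1)] $E$ is nondecreasing, continuous along decreasing sequences, and $E(u+c)=E(u)+c$. It is concave: $E(u)\le E(v)+\int(u-v)\MA(v)$ for $u,v\in\cE^1(L_M)$.
\item[(C2)] For $u,v\in\cE^1(L_M)$, the largest psh metric $P(u,v)$ below $u$ and $v$ has finite energy, and
$$d_1(u,v)=E(u)+E(v)-2E(P(u,v))$$
is a distance. In particular, if $u\le v$ then $d_1(u,v)=E(v)-E(u)$, and equality of the energies forces $u=v$.
\item[(C3)] A psh segment is a path $(u_s)_{s\in[0,1]}$, weakly continuous at its endpoints, such that $u_{\mathrm{Re}\,\zeta}$ is psh on $M\times\{0<\mathrm{Re}\,\zeta<1\}$. Given $v_0,v_1\in\cE^1(L_M)$, there is a largest psh segment with $u_0\le v_0$ and $u_1\le v_1$, called the psh geodesic. It joins $v_0$ to $v_1$, it is a constant speed $d_1$-geodesic, and $E$ is affine along it.
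\end{itemize}

\subsection{Deligne pairings and slopes.}

Let $\pi:X\to\overline\bbd^*$ be a projective submersion with connected fibres of dimension $d$. We assume that $(X,L)$ is the restriction of $(\cX,\cL)$, where $\cX$ is normal, flat and projective over $\overline\bbd$, and $\cL$ is relatively ample. Holomorphic objects are defined over a slightly larger disc, and singular metrics over $\bbd^*$. A \emph{smooth model} is a nonsingular projective modification $\cY\to\cX$ which is an isomorphism over $\overline\bbd^*$. The symbols $O$ and $o$ refer to $z\to0$ and are uniform on the fibres.

Fix a smooth psh metric $\Psi$ on $\cL$. We let $\PSH(L)$ be the set of psh metrics $\phi$ on $L$ of \emph{logarithmic growth}, meaning $\phi\le\Psi+O(\ell)$. We say that $\phi$ has \emph{relative finite energy} if $\phi_z\in\cE^1(L_z)$ for all $z\in\bbd^*$. Other relatively ample line bundles $L_i$ are assumed to have relatively ample extensions to modifications of $\cX$, and the same terms apply to them.

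Smooth metrics $\phi_i$ on line bundles $L_0,\dots,L_d$ induce a metric $\langle\phi_0,\dots,\phi_d\rangle$ on the Deligne pairing $\langle L_0,\dots,L_d\rangle$, a line bundle on the base \cite{elkik}. The pairing is symmetric and multilinear. For a function $f$, viewed as a metric on $\cO_X$, one has
\begin{align}
\langle f,\phi_1,\dots,\phi_d\rangle(z)&=\int_{X_z}f\,dd^c\phi_1\wedge\dots\wedge dd^c\phi_d,\label{eq_change}\\
dd^c\langle\phi_0,\dots,\phi_d\rangle&=\pi_*(dd^c\phi_0\wedge\dots\wedge dd^c\phi_d).\label{eq_curv}
\end{align}
We identify a metric on $\langle L_0,\dots,L_d\rangle$ with the function $-\log|\tau|$, for a fixed frame $\tau$ that is meromorphic at $0$.

By \eqref{eq_change} the pairing is nondecreasing on psh metrics. On each fibre it therefore extends to singular psh metrics, continuously along decreasing sequences. A sum of finite-energy metrics on ample line bundles has finite energy \cite{dn}. Expanding this energy shows that the pairing is finite when all the $\phi_i$ have relative finite energy. We need three further properties.

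\begin{itemize}
\item[(D1)] If the $\phi_i$ are psh of relative finite energy, then $\langle\phi_0,\dots,\phi_d\rangle$ is subharmonic. If they are locally bounded, \eqref{eq_curv} holds.

Indeed, over a small disc a locally bounded psh metric is a decreasing limit of smooth ones \cite{bk}, and \eqref{eq_curv} passes to the limit \cite{bt}. A general psh metric is a decreasing limit of locally bounded ones.
\item[(D2)] If moreover $f$ is a real linear combination of differences of such metrics, each difference taken on a single line bundle, then $\langle f,f,\phi_2,\dots,\phi_d\rangle\le0$.

For smooth metrics this is integration by parts in \eqref{eq_change}. The general case follows by decreasing limits.
\item[(D3)] Smooth metrics on $\bbq$-line bundles $\cM_i$ over a smooth model induce a metric on $\langle\cM_0,\dots,\cM_d\rangle$ that is bounded near $0$.

This is Moriwaki's continuity theorem \cite{moriwaki}. That theorem concerns algebraic families, but it applies here. For very ample $\cM_i$ with Fubini--Study metrics, our family is pulled back from a Hilbert scheme. The general case follows by multilinearity and \eqref{eq_change}.
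\end{itemize}

If $h\not\equiv-\infty$ is subharmonic on $\bbd^*$ and $h\le O(\ell)$, its \emph{slope}
$$\hat h=\lim_{r\to0}\frac{1}{2\pi\log(1/r)}\int_0^{2\pi}h(re^{i\theta})\,d\theta$$
exists and is finite. It is minus the signed Lelong number of $h$ at $0$, and it is additive and nondecreasing in $h$. By (D1), (D3) and monotonicity, the pairing of metrics $\phi_i\in\PSH(L_i)$ of relative finite energy has a slope. We denote it by $[\phi_0,\dots,\phi_d]$. It is the value on $\tau$ of the metric written $\langle\phi_0,\dots,\phi_d\rangle\na$ in the introduction.

\subsection{Relatively maximal metrics.}

The boundary data are the values over $\{|z|=1\}$ of a fixed smooth psh metric $\rho$ on $L$. Using a frame of $\langle\cL^{d+1}\rangle$ over $\overline\bbd$, we put
$$E(\phi_z)=\frac{\langle\phi^{d+1}\rangle(z)}{(d+1)V}-H(z),$$
where $H$ is harmonic on $\bbd$, continuous on $\overline\bbd$, and such that $E(\rho_z)=0$ for $|z|=1$. On each fibre this is the Monge--Amp\`ere energy. We write $\hat E(\phi)$ for its slope.

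\begin{defi}
A metric $\phi\in\PSH(L)$ is \emph{subordinate} if
$$\limsup_{|z|\to1}\,\sup_{X_z}\,(\phi-\rho)\le0.$$
It belongs to $\cE^1(L)$ if in addition it has relative finite energy and $E(\phi_z)\to0$ as $|z|\to1$. It is \emph{relatively maximal} if every psh metric $\psi\ge\phi$ that agrees with $\phi$ outside a compact subset of $\pi^{-1}(\bbd^*)$ equals $\phi$. The relatively maximal elements of $\cE^1(L)$ form the space $\hat\cE^1(L)$.
\end{defi}

\noindent The two conditions at $|z|=1$ spell out what it means to have the prescribed boundary values. Our definition of relative maximality is equivalent to the usual comparison property over relatively compact open subsets of $\bbd^*$, as one sees by gluing $\max(\phi,\psi-\varepsilon)$ with $\phi$.

We shall twice use a \emph{linear barrier}. Let $(Y,\omega)$ be a compact connected K\"ahler manifold with nonempty smooth boundary, and let $\cM$ be a $\bbq$-line bundle on $Y$. Solving the Dirichlet problem for the Laplacian extends any smooth metric on $\cM|_{\partial Y}$ to a smooth metric $G$ with $\mathrm{tr}_\omega\,dd^cG=0$. If $\psi$ is a psh metric on $\cM$, then $\psi-G$ is subharmonic. Hence $\psi\le G$ as soon as $\limsup(\psi-G)\le0$ at $\partial Y$.

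\begin{prop}\label{prop_harmonic}
A metric $\phi\in\cE^1(L)$ is relatively maximal if and only if $z\mapsto E(\phi_z)$ is harmonic. In that case $E(\phi_z)=\hat E(\phi)\,\ell(z)$.
\end{prop}

\begin{proof}
Suppose that the energy is harmonic, and let $\psi\ge\phi$ be as in the definition. Then $E(\psi_z)-E(\phi_z)$ is subharmonic with compact support in $\bbd^*$, so it vanishes. By (C2), $\psi=\phi$.

Conversely, let $\phi$ be relatively maximal and let $B\Subset\bbd^*$ be a disc. Put $\phi_j=\max(\phi,\rho-j)$. The psh metrics that are $\le\phi_j$ outside $\pi^{-1}(\overline B)$ are locally uniformly bounded above, by the linear barrier over a slightly larger disc. Their regularized supremum $\Phi_j\ge\phi_j$ is thus locally bounded, and it equals $\phi_j$ outside $\pi^{-1}(\overline B)$. By balayage on small balls \cite[\S9]{bt}, $(dd^c\Phi_j)^{d+1}=0$ over $B$. So $E(\Phi_{j,z})$ is harmonic on $B$, by (D1). The $\Phi_j$ decrease to a psh metric that dominates $\phi$ and agrees with it outside $\pi^{-1}(\overline B)$. This limit is $\phi$ by maximality, and Harnack's theorem shows that $E(\phi_z)$ is harmonic on $B$.

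Finally, by B\^ocher's theorem, a harmonic function on $\bbd^*$ that is $\le O(\ell)$ and tends to $0$ at the unit circle is a multiple of $\ell$.
\end{proof}

\section{The non-Archimedean limit.}\label{sec2}

\subsection{Reminders on non-Archimedean metrics.}

The degeneration defines a smooth polarized variety $(X_\K,L_\K)$ over $\K=\bbc((t))$, where $t$ corresponds to $z$ and $|t|=e^{-1}$. We denote its analytification by $(X\an,L\an)$. Models over $\bbc[[t]]$ are dominated by blow-ups of $\cX$ along vertical ideals. Such an ideal contains a power of $t$, so it is also an analytic ideal. Our smooth models are therefore cofinal among all models. A component $F$ of multiplicity $a$ in the central fibre of a smooth model gives a point $v_F=a^{-1}\mathrm{ord}_F$, and these points form the set $\Xdiv\subset X\an$.

A \emph{model metric} $g$ on $L\an$ is the metric defined by a $\bbq$-line bundle $\cM=\cL+D$ on a smooth model, where $D$ is a vertical $\bbq$-divisor. Examples are the metric $\phi_\cL$ defined by $\cL$ and the \emph{Fubini--Study metrics}
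\begin{equation}\label{eq_fs}
w=k^{-1}\max_i\,(\log|\sigma_i|+\lambda_i).
\end{equation}
Here finitely many sections $\sigma_i\in H^0(X_\K,kL_\K)$ have no common zero, and $\lambda_i\in\bbq$. A \emph{Fubini--Study segment} is obtained by replacing $\lambda_i$ with $(1-s)\lambda_i+s\lambda_i'$, where $s\in[0,1]$ and real constants are allowed. Psh metrics and psh segments are the decreasing limits of Fubini--Study ones.

The Deligne pairing of model metrics is the metric defined by the Deligne pairing of the models, and it satisfies the analogue of \eqref{eq_change} \cite{be}. It extends to psh metrics by decreasing limits. We evaluate it on the same frames $\tau$ as before, set $E(\varphi)=\langle\varphi^{d+1}\rangle/((d+1)V)$, and let $\cE^1(L\an)$ be the set of psh metrics with $E>-\infty$. We use the following results.

\begin{itemize}
\item[(N1)] \cite{bfj16,bfj15}. Every psh metric is the decreasing limit of a sequence of Fubini--Study metrics. A decreasing net of psh metrics converges to a psh metric or to $-\infty$, and $E$ is continuous along such nets. An inequality between psh metrics holds everywhere if it holds on $\Xdiv$. The measure $\MA(\varphi)$ is weakly continuous under uniform convergence of continuous psh metrics.
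\item[(N2)] For a model metric $g$, the largest psh metric $P(g)\le g$ is a uniform limit of Fubini--Study metrics \cite[Theorem 8.3]{bfj16}. It satisfies the \emph{orthogonality property}
$$\int(g-P(g))\MA(P(g))=0.$$
This is \cite[Theorem A.6]{bfj15} under an algebraicity assumption, and \cite[\S1.6]{bgjkm} in general.
\item[(N3)] \cite[Theorem A]{reb22}. Statement (C2) holds in $\cE^1(L\an)$. Any two elements are joined by a largest psh segment, the psh geodesic. It is a constant speed $d_1$-geodesic, and it is the only psh segment with these endpoints along which $E$ is affine.
\end{itemize}

\subsection{Lifts and Lelong numbers.}\label{sec_lifts}

A \emph{lift} of the model metric $g$ is a metric $G$ on $L$ that extends to a locally bounded metric on $\cM$. We call the lift \emph{smooth} if this extension is smooth on some smooth model. Two lifts of $g$ differ by $O(1)$.

If $G,G'$ lift $g,g'$, then $\min(g,g')$ is a model metric and $\min(G,G')$ lifts it. To see this, clear denominators and blow up the fractional ideal $\cO(-D)+\cO(-D')$. Afterwards, one of the two divisors locally dominates the other.

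In \eqref{eq_fs} we may assume that the $\sigma_i$ are holomorphic on $X$, meromorphic at $0$, and without common zero on $X$. Indeed, after taking powers we can expand them in a basis $(e_j)$ of $\pi_*(k\cL)$ that generates $k\cL$. We then truncate the coefficients at a high order and append the sections $z^Ne_j$ with $N\gg0$. This does not change $w$, and the same procedure works for a whole Fubini--Study segment. Then
$$k^{-1}\max_i\,(\log|\sigma_i|+\lambda_i\ell)$$
is a psh lift of $w$. Taking further powers and multiplying by powers of $z$, we can arrange that all $\lambda_i=0$. Then $(2k)^{-1}\log\sum|\sigma_i|^2$ is a smooth psh lift.

By (D3), smooth lifts $G_i$ of model metrics $g_i$ satisfy
\begin{equation}\label{eq_model}
\langle G_0,\dots,G_d\rangle=\langle g_0,\dots,g_d\rangle\,\ell+O(1).
\end{equation}
By monotonicity, \eqref{eq_model} also holds for arbitrary psh lifts of Fubini--Study metrics. In particular $E(W_z)=E(w)\ell(z)+O(1)$ for every psh lift $W$ of a Fubini--Study metric $w$.

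For $\phi\in\PSH(L)$, define $\phi\na$ on $\Xdiv$ by
$$(\phi\na-\phi_\cL)(v_F)=-a^{-1}\nu_F(\phi-\Psi).$$
Here $\nu_F$ is the signed generic Lelong number along $F$. Namely, $\phi-\Psi-c\ell$ extends to a quasi-psh function on the model for $c\gg0$, and we subtract $ca$ from its generic Lelong number. The map $\phi\mapsto\phi\na$ preserves order.

\begin{lemma}\label{lem_siu}
Let $\phi\in\PSH(L)$, and let $G$ lift a model metric $g$. Then $\phi\na\le g$ on $\Xdiv$ if and only if $\phi\le G+O(1)$. Moreover, $\phi\na$ is the infimum on $\Xdiv$ of the model metrics that dominate it.
\end{lemma}

\begin{proof}
Let $g$ be defined by $\cM$ on a smooth model with central fibre $\sum a_iF_i$. By Siu's decomposition \cite{siu}, the curvature of $\phi$, viewed as a singular metric on $\cM$, is
$$T+\sum_i a_i\,(g-\phi\na)(v_{F_i})\,[F_i],$$
where $T\ge0$ has no mass on the central fibre. Thus $\phi\le G+O(1)$ if and only if $\phi\na\le g$ at every $v_{F_i}$. The first condition does not depend on the model, which proves the equivalence. The last assertion follows because the values of $g-\phi_\cL$ at the $v_{F_i}$ can be any rational numbers.
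\end{proof}

\subsection{The envelope inequality.}

\begin{lemma}\label{lem_key}
Let $G$ lift a model metric $g$. For any family $u_z\in\cE^1(L_z)$ with $u_z\le G_z+O(1)$, we have
$$\limsup_{z\to0}\frac{E(u_z)}{\ell(z)}\le E(P(g)).$$
\end{lemma}

\begin{proof}
We may assume that $G$ is a smooth lift and that $u_z\le G_z$. Let $w$ be a Fubini--Study metric, with smooth psh lift $W$. By concavity, \eqref{eq_change} and \eqref{eq_model},
\begin{align*}
E(u_z)&\le E(W_z)+\int(G_z-W_z)\MA(W_z)\\
&=\Big(E(w)+\int(g-w)\MA(w)\Big)\ell(z)+O(1).
\end{align*}
When $w$ tends uniformly to $P(g)$, the coefficient of $\ell$ tends to $E(P(g))$, by (N1) and (N2).
\end{proof}

\subsection{The limit is plurisubharmonic.}

\begin{theorem}\label{thm_limit}
For $\phi\in\cE^1(L)$, the metric $\phi\na$ extends uniquely from $\Xdiv$ to an element of $\cE^1(L\an)$, and $\hat E(\phi)\le E(\phi\na)$.
\end{theorem}

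\noindent We deduce this from a study of envelopes under model metrics that need not be psh.

\begin{prop}\label{prop_U}
For each model metric $g$, there is a largest subordinate $\psi\in\PSH(L)$ with $\psi\na\le g$. Denote it by $U(g)$. Then:
\begin{enumerate}
\item $U(g)\in\hat\cE^1(L)$ and $E(U(g)_z)=E(P(g))\,\ell(z)$;
\item $U(g)\na\le P(g)$ on $\Xdiv$;
\item if $g$ is Fubini--Study, then $U(g)$ is a lift of $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g$ be defined by $\cM$ on a smooth model $\cY$. Let $G$ be the linear barrier on $\cM$ with boundary values $\rho$. By Lemma \ref{lem_siu}, a competitor $\psi$ extends to a psh metric on $\cM$, so $\psi\le G$. Conversely, every psh metric $\psi\le G$ is a competitor.

To construct competitors, take a Fubini--Study metric $w\le g$ with a smooth psh lift $W$. After subtracting a constant, we have $W<\rho$ over $\{|z|=1\}$. Choose $A$ so that $\rho-A\ell<W$ over $\{|z|=1/2\}$. Set
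$$W^\flat=\begin{cases}W&\text{if }|z|\le1/2,\\ \max(W,\rho-A\ell)&\text{if }|z|\ge1/2.\end{cases}$$
This metric is psh and equals $\rho-A\ell$ near the boundary, so it is a competitor. Since $G$ is continuous, the regularized supremum of all competitors is again a competitor. Hence $U(g)$ exists, and
$$W^\flat\le U(g)\le G.$$

These bounds give (3), on taking $w=g$. They also show that $U(g)$ is locally bounded on $X$ and that $U(g)-\rho\to0$ uniformly at the boundary. Thus $U(g)\in\cE^1(L)$. A psh metric that agrees with $U(g)$ outside a compact set is a competitor, so $U(g)$ is relatively maximal. By Proposition \ref{prop_harmonic}, $E(U(g)_z)=c\,\ell(z)$ for some constant $c$. The lower bound gives $c\ge E(w)$ for every Fubini--Study metric $w\le g$, and hence $c\ge E(P(g))$. The upper bound and Lemma \ref{lem_key} give $c\le E(P(g))$. This proves (1).

For (2), let $w\ge P(g)$ be Fubini--Study and put $g'=\min(g,w)$. Then $P(g')=P(g)$. By (1), the metrics $U(g')\le U(g)$ have the same energy on every fibre, so they coincide by (C2). Therefore $U(g)\na\le w$. Now let $w$ tend uniformly to $P(g)$.
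\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit}.]
The model metrics $g\ge\phi\na$ are stable under minima, so they form a decreasing net. For each of them we have $\phi\le U(g)$. Proposition \ref{prop_U} then gives
$$\phi\na\le P(g)\le g\ \text{ on }\Xdiv,\qquad \hat E(\phi)\le E(P(g)).$$
By Lemma \ref{lem_siu}, the decreasing limit of the $P(g)$ agrees with $\phi\na$ on $\Xdiv$. By (N1), this limit is the unique psh extension of $\phi\na$, and its energy is at least $\hat E(\phi)>-\infty$.
\end{proof}

\section{The isometric embedding.}\label{sec3}

\subsection{Hybrid maximal metrics.}

\begin{defi}
A metric $\phi\in\hat\cE^1(L)$ is \emph{hybrid maximal} if it dominates every $\psi\in\cE^1(L)$ with $\psi\na\le\phi\na$.
\end{defi}

\noindent The definition in \cite{reb} also asks that $\psi\le\phi$ at the boundary. As in \cite{bbj}, we understand this as a comparison of boundary values, so it holds for all $\psi\in\cE^1(L)$.

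\begin{theorem}\label{thm_hybrid}
For each $\varphi\in\cE^1(L\an)$, there is a largest subordinate $\psi\in\PSH(L)$ with $\psi\na\le\varphi$ on $\Xdiv$. This metric $\iota(\varphi)$ belongs to $\hat\cE^1(L)$, and
\begin{equation}\label{eq_iota}
\iota(\varphi)\na=\varphi,\qquad E(\iota(\varphi)_z)=E(\varphi)\,\ell(z).
\end{equation}
For $\phi\in\hat\cE^1(L)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\phi$ is hybrid maximal;
\item[(b)] $\phi=\iota(\phi\na)$;
\item[(c)] $\hat E(\phi)=E(\phi\na)$.
\end{itemize}
In particular, $\iota$ is an order-preserving bijection from $\cE^1(L\an)$ onto $\hyb(L)$.
\end{theorem}

\begin{proof}
Choose Fubini--Study metrics $w_k$ decreasing to $\varphi$, and let $\iota(\varphi)$ be the decreasing limit of the $U(w_k)$. Since $E(U(w_k)_z)=E(w_k)\ell(z)$, we get $E(\iota(\varphi)_z)=E(\varphi)\ell(z)$ on every fibre. Hence $\iota(\varphi)\in\cE^1(L)$, and Proposition \ref{prop_harmonic} shows that it is relatively maximal.

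We have $\iota(\varphi)\na\le w_k$ for all $k$, so $\iota(\varphi)\na\le\varphi$. Any subordinate $\psi$ with $\psi\na\le\varphi$ lies below every $U(w_k)$, and thus below $\iota(\varphi)$. By Theorem \ref{thm_limit},
$$E(\varphi)=\hat E(\iota(\varphi))\le E(\iota(\varphi)\na).$$
Together with $\iota(\varphi)\na\le\varphi$ and (N3), this gives $\iota(\varphi)\na=\varphi$.

The equivalence of (a) and (b) is now the extremal property of $\iota(\phi\na)$. For any $\phi\in\hat\cE^1(L)$ we have $\phi\le\iota(\phi\na)$. Proposition \ref{prop_harmonic} therefore gives
$$d_1\big(\phi_z,\iota(\phi\na)_z\big)=\big(E(\phi\na)-\hat E(\phi)\big)\ell(z),$$
so (b) and (c) are equivalent.
\end{proof}

\subsection{Distances.}

\begin{theorem}\label{thm_isometry}
Let $\varphi,\varphi'\in\cE^1(L\an)$, and put $\phi=\iota(\varphi)$ and $\phi'=\iota(\varphi')$. Then
$$d_1(\phi_z,\phi'_z)\le d_1(\varphi,\varphi')\,\ell(z)\ \text{ for all }z,\qquad \lim_{z\to0}\frac{d_1(\phi_z,\phi'_z)}{\ell(z)}=d_1(\varphi,\varphi').$$
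\end{theorem}

\begin{proof}
By \eqref{eq_iota} and the formula for $d_1$, it suffices to compare the energy of $u_z=P(\phi_z,\phi'_z)$ with that of $P(\varphi,\varphi')$. The metric $\iota(P(\varphi,\varphi'))$ lies below $\phi$ and $\phi'$. Hence $E(u_z)\ge E(P(\varphi,\varphi'))\,\ell(z)$, which is the first assertion.

Take Fubini--Study metrics $w_k\downarrow\varphi$ and $w'_k\downarrow\varphi'$. Then $u_z\le\min(U(w_k),U(w'_k))_z$, and the right-hand side is a lift of $\min(w_k,w'_k)$. Lemma \ref{lem_key} gives
$$\limsup_{z\to0}E(u_z)/\ell(z)\le E(P(w_k,w'_k)).$$
The metrics $P(w_k,w_k')$ decrease to a psh metric lying between $P(\varphi,\varphi')$ and $\min(\varphi,\varphi')$, that is, to $P(\varphi,\varphi')$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{remark}
In \cite{reb}, $\hat d_1$ is the slope of the maxima of $d_1(\phi_z,\phi'_z)$ over circles, which agrees with our upper limit. For completeness, we check that it is a distance on all of $\hat\cE^1(L)$.

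The triangle inequality is clear. Any $\phi,\phi'\in\hat\cE^1(L)$ lie below $U(\phi_\cL+c)$ for some rational $c$, so $\hat d_1(\phi,\phi')$ is finite. Suppose that it is zero. The function
$$h(z)=E(\max(\phi_z,\phi'_z))-E(\phi_z)\ge0$$
is subharmonic and tends to $0$ at the unit circle. By (C1) and Darvas' inequality $\int|u-v|\MA(u)\le C_d\,d_1(u,v)$, whose constant depends only on $d$ \cite{dar15,dar19}, we have $h=o(\ell)$. The maximum principle gives $h=0$, so $\phi'\le\phi$. By symmetry, $\phi=\phi'$.
\end{remark}

\subsection{Geodesics.}

\begin{theorem}\label{thm_geodesics}
Let $(\phi_s)_{s\in[0,1]}$ be a path in $\hyb(L)$. For each $z$, let $s\mapsto\gamma_{s,z}$ be the psh geodesic from $\phi_{0,z}$ to $\phi_{1,z}$. The following are equivalent:
\begin{itemize}
\item[(a)] $s\mapsto\phi_s\na$ is the psh geodesic from $\phi_0\na$ to $\phi_1\na$;
\item[(b)] $d_1(\phi_{s,z},\gamma_{s,z})=o(\ell(z))$ for every $s$.
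\end{itemize}
They imply that $(\phi_s)$ is a $\hat d_1$-geodesic and that $s\mapsto E(\phi_{s,z})$ is affine for every $z$. If $s\mapsto\phi_{s,z}$ is a psh segment for every $z$, they are also equivalent to
\begin{itemize}
\item[(c)] $\phi_{s,z}=\gamma_{s,z}$ for all $s$ and $z$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a) and write $\varphi_s=\phi_s\na$. By Theorem \ref{thm_isometry}, $(\phi_s)$ is a $\hat d_1$-geodesic. Since $E$ is affine along psh geodesics on both sides, \eqref{eq_iota} gives
\begin{equation}\label{eq_same}
E(\phi_{s,z})=E(\varphi_s)\,\ell(z)=E(\gamma_{s,z}).
\end{equation}
By Theorem \ref{thm_isometry} again, both $\phi_{s,z}$ and $\gamma_{s,z}$ are Lipschitz in $s$, with constant $d_1(\varphi_0,\varphi_1)\ell(z)$. It is thus enough to prove (b) for a fixed rational $s$.

Let $\varepsilon>0$. By the definition of psh segments, there is a Fubini--Study segment
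$$w_r=k^{-1}\max_i\big(\log|\sigma_i|+(1-r)\lambda_i+r\lambda_i'\big)\ge\varphi_r\qquad(0\le r\le1)$$
with $E(w_r)<E(\varphi_r)+\varepsilon$ for $r=0,1$. Raising the constants slightly, we may take them rational. We choose the sections as in Section \ref{sec_lifts} and set
$$W_r=k^{-1}\max_i\big(\log|\sigma_i|+((1-r)\lambda_i+r\lambda_i')\,\ell\big)+C.$$
On each fibre, $r\mapsto W_{r,z}$ is a psh segment. For $C$ large, Lemma \ref{lem_siu} gives $\phi_r\le W_r$ near $z=0$ for $r\in\{0,s,1\}$.

Let $r\mapsto\Gamma_{r,z}$ be the psh geodesic from $W_{0,z}$ to $W_{1,z}$. By (C3), for small $z$ we have $\Gamma_{s,z}\ge W_{s,z}\ge\phi_{s,z}$ and $\Gamma_{s,z}\ge\gamma_{s,z}$. Moreover,
$$E(\Gamma_{s,z})=(1-s)E(W_{0,z})+sE(W_{1,z})\le(E(\varphi_s)+\varepsilon)\,\ell(z)+O(1).$$
By (C2) and \eqref{eq_same}, both $\phi_{s,z}$ and $\gamma_{s,z}$ lie within $\varepsilon\ell(z)+O(1)$ of $\Gamma_{s,z}$. This proves (b).

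Conversely, assume (b), and let $(\varphi_s)$ be the psh geodesic from $\phi_0\na$ to $\phi_1\na$. We have just shown that $\iota(\varphi_s)$ also satisfies (b). Hence $\hat d_1(\phi_s,\iota(\varphi_s))=0$, and $\phi_s\na=\varphi_s$ by Theorem \ref{thm_isometry}.

Clearly (c) implies (b). If (a) holds and $s\mapsto\phi_{s,z}$ is a psh segment, then $\phi_{s,z}\le\gamma_{s,z}$ by (C3), and \eqref{eq_same} forces equality.
\end{proof}

\noindent It also follows from \eqref{eq_iota} and (N3) that a psh segment $(\varphi_s)$ in $\cE^1(L\an)$ is a psh geodesic if and only if $\hat E(\iota(\varphi_s))$ is affine in $s$. Condition (c), on the other hand, may fail for the image of a psh geodesic.

\begin{example}\label{exa}
Let $X=\bbp^1\times\overline\bbd^*$ and $L=\cO(1)$. To a positive Hermitian $2\times2$ matrix $A$ of determinant $1$, attach the metric $u_A=\frac12\log(x^*Ax)$ on $\cO(1)$. All these metrics have the same energy, because $\mathrm{SL}_2(\bbc)$ has no nontrivial homomorphism to $\mathbb R$. By simultaneous diagonalization, the midpoint of the psh geodesic from $u_A$ to $u_B$ is $u_N$, where $N=(A+B)/\sqrt{\det(A+B)}$.

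Take $\rho=u_I$ and $A_0=\mathrm{diag}(|z|^2,|z|^{-2})$, and let $A_1$ be the conjugate of $A_0$ by the rotation of angle $\pi/4$. Each $\phi_j=u_{A_j}$ lifts a Fubini--Study metric and has constant energy. By \eqref{eq_model} and Theorem \ref{thm_hybrid}, it is hybrid maximal. The matrix $A_0+A_1$ has eigenvalues $2\cosh2\ell\pm\sqrt2\sinh2\ell$, with eigenvectors independent of $z$. At the first eigenvector,
$$\gamma_{1/2,z}-u_I=\frac14\log\frac{2+\sqrt2\tanh2\ell}{2-\sqrt2\tanh2\ell}.$$
This function of $\ell\in(0,\infty)$ is bounded and strictly increasing, so it is not convex. Therefore $\gamma_{1/2}$ is not psh on $X$, and in particular it does not belong to $\hat\cE^1(L)$.
\end{example}

\subsection{Mixed Deligne pairings.}

\begin{theorem}\label{thm_mixed}
For $\phi_i\in\hyb(L_i)$, $i=0,\dots,d$, we have $[\phi_0,\dots,\phi_d]=\langle\phi_0\na,\dots,\phi_d\na\rangle$.
\end{theorem}

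\noindent The slope $[\,\cdot\,]$ inherits symmetry, multilinearity and monotonicity from the Deligne pairing, as well as the inequality (D2). The proof uses these properties to vary one argument at a time.

\begin{lemma}\label{lem_cs}
Let $\phi=\iota(\varphi)$, let $w_k\downarrow\varphi$ be Fubini--Study metrics, and put $f_k=U(w_k)-\phi\ge0$. If $\psi_i\in\PSH(L_i)$ have relative finite energy, then $[f_k,\psi_1,\dots,\psi_d]\to0$.
\end{lemma}

\begin{proof}
For $m\gg0$, the bundle $mL-L_1-\dots-L_d$ is relatively ample and carries a psh lift $W$ of a Fubini--Study metric. The metric $\psi=m^{-1}(W+\psi_1+\dots+\psi_d)$ lies in $\PSH(L)$ and has relative finite energy. By multilinearity and monotonicity,
$$0\le[f_k,\psi_1,\dots,\psi_d]\le m^d\,[f_k,\psi^d].$$
We show by induction on $j$ that $a_{j,k}=[f_k,\psi^j,\phi^{d-j}]\ge0$ tends to $0$ as $k\to\infty$. For $j=0$,
$$a_{0,k}\le\sum_{i=0}^d[f_k,U(w_k)^i,\phi^{d-i}]=(d+1)V\big(E(w_k)-E(\varphi)\big)\longrightarrow0.$$
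For $j<d$, consider the symmetric bilinear form $q(f,f')=-[f,f',\psi^j,\phi^{d-1-j}]$. It is positive semidefinite by (D2), and it does not depend on $k$. We have
$$q(f_k,f_k)=a_{j,k}-[f_k,U(w_k),\psi^j,\phi^{d-1-j}]\le a_{j,k}.$$
The Cauchy--Schwarz inequality now gives
$$a_{j+1,k}=a_{j,k}-q(f_k,\psi-\phi)\le a_{j,k}+\sqrt{a_{j,k}\;q(\psi-\phi,\psi-\phi)},$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mixed}.]
For each $i$, choose Fubini--Study metrics $w_{i,k}\downarrow\phi_i\na$. Applying Lemma \ref{lem_cs} to each argument in turn, we get
$$[\phi_0,\dots,\phi_d]=\lim_{k_0}\cdots\lim_{k_d}\,[U(w_{0,k_0}),\dots,U(w_{d,k_d})].$$
Each $U(w_{i,k})$ is a psh lift of $w_{i,k}$, so by \eqref{eq_model} the last bracket equals $\langle w_{0,k_0},\dots,w_{d,k_d}\rangle$. These numbers decrease to $\langle\phi_0\na,\dots,\phi_d\na\rangle$, by the definition of the latter.
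\end{proof}

\begin{thebibliography}{BGJKM20}

\bibitem[BT82]{bt} E.~Bedford, B.~A.~Taylor. A new capacity for plurisubharmonic functions. \emph{Acta Math.} 149 (1982).

\bibitem[Ber16]{berman} R.~Berman. K-polystability of $\bbq$-Fano varieties admitting K\"ahler--Einstein metrics. \emph{Invent. Math.} 203 (2016).

\bibitem[BB10]{bb} R.~Berman, S.~Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.} 181 (2010).

\bibitem[BBGZ13]{bbgz} R.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi. A variational approach to complex Monge--Amp\`ere equations. \emph{Publ. Math. IH\'ES} 117 (2013).

\bibitem[BBJ21]{bbj} R.~Berman, S.~Boucksom, M.~Jonsson. A variational approach to the Yau--Tian--Donaldson conjecture. \emph{J. Amer. Math. Soc.} 34 (2021).

\bibitem[BK07]{bk} Z.~B\l ocki, S.~Ko\l odziej. On regularization of plurisubharmonic functions on manifolds. \emph{Proc. Amer. Math. Soc.} 135 (2007).

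\bibitem[BE21]{be} S.~Boucksom, D.~Eriksson. Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry. \emph{Adv. Math.} 378 (2021).

\bibitem[BFJ15]{bfj15} S.~Boucksom, C.~Favre, M.~Jonsson. Solution to a non-Archimedean Monge--Amp\`ere equation. \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem[BFJ16]{bfj16} S.~Boucksom, C.~Favre, M.~Jonsson. Singular semipositive metrics in non-Archimedean geometry. \emph{J. Algebraic Geom.} 25 (2016).

\bibitem[BJ25]{bj} S.~Boucksom, M.~Jonsson. On the Yau--Tian--Donaldson conjecture for weighted cscK metrics. arXiv:2509.15016.

\bibitem[BGJKM20]{bgjkm} J.~I.~Burgos Gil, W.~Gubler, P.~Jell, K.~K\"unnemann, F.~Martin. Differentiability of non-archimedean volumes and non-archimedean Monge--Amp\`ere equations (with an appendix by R.~Lazarsfeld). \emph{Algebr. Geom.} 7 (2020); arXiv:1608.01919.

\bibitem[Dar15]{dar15} T.~Darvas. The Mabuchi geometry of finite energy classes. \emph{Adv. Math.} 285 (2015).

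\bibitem[Dar19]{dar19} T.~Darvas. Geometric pluripotential theory on K\"ahler manifolds. \emph{Contemp. Math.} 735 (2019).

\bibitem[DL20]{dl} T.~Darvas, C.~H.~Lu. Geodesic stability, the space of rays, and uniform convexity in Mabuchi geometry. \emph{Geom. Topol.} 24 (2020).

\bibitem[DN15]{dn} E.~Di Nezza. Stability of Monge--Amp\`ere energy classes. \emph{J. Geom. Anal.} 25 (2015).

\bibitem[Elk90]{elkik} R.~Elkik. M\'etriques sur les fibr\'es d'intersection. \emph{Duke Math. J.} 61 (1990).

\bibitem[Fin23]{finski} S.~Finski. Geometry at the infinity of the space of positive metrics: test configurations, geodesic rays and chordal distances. arXiv:2305.15300.

\bibitem[MW25]{mw} P.~Mesquita-Piccione, D.~Witt Nystr\"om. A transcendental non-Archimedean Calabi--Yau theorem with applications to the cscK problem. arXiv:2509.09442.

\bibitem[Mor99]{moriwaki} A.~Moriwaki. The continuity of Deligne's pairing. \emph{Internat. Math. Res. Notices} (1999); arXiv:math/9904070.

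\bibitem[PS22]{ps} L.~Pille-Schneider. Global pluripotential theory on hybrid spaces. arXiv:2209.04879.

\bibitem[Reb21]{reb} R.~Reboulet. The space of finite-energy metrics over a degeneration of complex manifolds. arXiv:2107.04841 (July 2021). Published in \emph{J. \'Ec. polytech. Math.} 10 (2023), 659--701.

\bibitem[Reb22]{reb22} R.~Reboulet. Plurisubharmonic geodesics in spaces of non-Archimedean metrics of finite energy. \emph{J. Reine Angew. Math.} 793 (2022); arXiv:2012.07972.

\bibitem[Siu74]{siu} Y.-T.~Siu. Analyticity of sets associated to Lelong numbers and the extension of closed positive currents. \emph{Invent. Math.} 27 (1974).

\end{thebibliography}

\end{document}
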